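# Closed-cycle absorption imaging of alkali atoms at moderate and high magnetic fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** We propose a two-frequency scheme for absorption imaging of alkali atoms that reaches an exactly closed optical cycle from every hyperfine ground state. One intense D1 frequency shifts the electron–nuclear flip-flop into resonance and pumps the atoms into a stretched state, which is then probed on the D2 line. We prove a bound on the pumping time that is independent of the magnetic field. For $^{39}$K at 550 G and ideal polarization, a 2.5 µs pulse leaves less than $4\times10^{-5}$ of the atoms outside the cycle. Compared with stationary four-level imaging, the cross section is doubled and the smallest shot-noise variance is halved at any optical depth. The results are theoretical.

## I. Introduction

Absorption imaging works best on a closed transition, which alkali atoms offer only in their stretched states. Experiments near Feshbach resonances usually need other states. Hans et al. [1], building on the fluorescence scheme of Bergschneider et al. [2], image such states with a $\sigma^-$ and a $\sigma^+$ frequency that drive a nearly closed four-level cycle. This requires the excited state to be in the Paschen–Back regime. For $^{39}$K at 550 G they expect a loss of 2% in 10 µs. Moreover, each atom interacts with only one frequency at a time, which halves the cross section.

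The alternative is optical pumping [3] into a stretched state [4,5]. A weak repumper empties only one ground state, so atoms that decay elsewhere are missed. Liu et al. [6] reach an efficiency of 0.78 in this way for $^{85}$Rb at 161 G. Further lasers can empty further states, as in the pumping of hot vapor on allowed and forbidden lines by Mottola et al. [7]. Closest to our mechanism, Xiao et al. [8] report that one intense laser can transfer population from nominally dark states to the cycling manifold of a thermal vapor at high field.

Here we show that one pump frequency of suitable intensity empties all non-stretched states, in a time that does not grow with the field. Using a drive to bridge the energy mismatch of a flip-flop goes back to Hartmann and Hahn [9]. Our contributions are the matching condition for the D1 line, the exact pumping time and its uniform bound, and a comparison of the resulting noise with that of the four-level scheme.

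## II. Proposed experimental setting

We take the example of Ref. [1], $^{39}$K at 550 G in the state connected to $|F,m_F\rangle=|1,-1\rangle$. Two $\sigma^-$ pulses are applied in succession along the field.

The pump at 770 nm lasts 2.5 µs and has Rabi frequency $\Omega=2\pi\times1.94$ GHz. Its intensity is $2\pi^2\hbar c\,\Omega^2/(\Gamma\lambda^3)=540$ W/cm², where $1/\Gamma=26.7$ ns is the P$_{1/2}$ lifetime. This corresponds to 85 mW in a waist of 100 µm. A filter keeps the pump off the camera. The probe at 767 nm is the ordinary imaging light of the stretched state. Table I summarizes the results derived below.

**Table I.** The two schemes for $^{39}$K at 550 G with ideal polarization. $\sigma_0$ and $I_{\rm sat}$ refer to the closed D2 transition.

| | Four-level scheme [1] | This work |
|---|---|---|
| Laser frequencies | 2 | 2 |
| Atoms outside the cycle | 2% after 10 µs, growing | below $4\times10^{-5}$, not growing |
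| Cross section | $\sigma_0/2$ | $\sigma_0$ |
| Saturation intensity | $2I_{\rm sat}$ | $I_{\rm sat}$ |
| Smallest stationary shot-noise variance (relative) | 2 | 1 |
| Highest intensity | below 0.1 W/cm² | 540 W/cm² |
| Selective in the initial state | yes | no |

We treat independent atoms at rest in the dipole and rotating-wave approximations. Recoil, collisions and collective scattering are not included. Closure holds with all S$_{1/2}$, P$_{1/2}$ and P$_{3/2}$ levels retained.

For the pumping times we also assume that $\Omega$ and the Zeeman splitting are small compared with the fine structure, so that the pump couples only to P$_{1/2}$. "Any field" refers to this range. In the example, the neglected light shifts are below 1 MHz. From here on $\hbar=1$.

## III. Principle of the method

Let $I$ be the nuclear spin and $f=I+1/2$. Define $K=m_F+f$ for ground states and $K=m_F+f+1$ for excited states. The atomic Hamiltonian conserves $K$, and so does $\sigma^-$ light of any frequency and intensity. Spontaneous emission changes $K$ by $0$, $-1$ or $-2$, according to the polarization of the photon. We can therefore follow the atom as a sequence of quantum jumps [10] between blocks of fixed $K$.

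The block $K=0$ contains only the stretched state $|0\rangle=|m_J,m_I\rangle=|-\tfrac12,-I\rangle$ and the P$_{3/2}$ state $|-\tfrac32,-I\rangle$. It is an exactly closed two-level system. The probability $S(t)$ of being outside it never increases. It remains to make $S$ decay quickly.

Let $A$ and $A'$ be the hyperfine constants of S$_{1/2}$ and P$_{1/2}$. Let $Z=(g_J-g_I)\mu_BB$, and let $Z'$ be the same quantity for P$_{1/2}$. With $m=k-f$, the pump acts in the block $K=k$ on the states

$$
\begin{aligned}
|1\rangle&=|-\tfrac12,m+\tfrac12\rangle_{\rm S}, & |2\rangle&=|\tfrac12,m-\tfrac12\rangle_{\rm S},\\
|3\rangle&=|-\tfrac12,m-\tfrac12\rangle_{\rm P}, & |4\rangle&=|\tfrac12,m-\tfrac32\rangle_{\rm P}.
\end{aligned}
$$

Between jumps, $i\dot\psi=H_{\rm eff}\psi$ with $H_{\rm eff}=H-\frac{i\Gamma}{2}(|3\rangle\langle3|+|4\rangle\langle4|)$ and

$$
H=\begin{pmatrix}-d&h&0&0\\ h&d&v&0\\ 0&v&\delta&h'\\ 0&0&h'&\delta'\end{pmatrix}. \tag{1}
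$$

Here $v=\Omega/2$ and

$$
d=\frac{Z+Am}{2},\qquad h=\frac A2\sqrt{f^2-m^2},\qquad h'=\frac{A'}2\sqrt{f^2-(m-1)^2}.
$$

For a pump of frequency $\omega$,

$$
\delta=\omega_*-\omega-\frac{A'm}{2},\qquad \omega_*=\omega_{\rm D1}-\frac{Z'}2+\frac{A+A'}4-g_I\mu_BB. \tag{2}
$$

The value of $\delta'$ will not matter. The two ground eigenstates are split by $W=2\sqrt{d^2+h^2}$.

The only decay that conserves $K$ is $|3\rangle\to|2\rangle$, with branching ratio 2/3. Every emitted photon thus lowers $K$ with probability at least 1/3, and an atom starting at $K=k$ scatters at most $3k$ pump photons on average.

The difficulty is that $|1\rangle$ is not coupled to the light. It can be left only through the flip-flop $h$, which is detuned by $2d$. The following identity shows how to overcome this. Write $n_i=|\psi_i|^2$ and $\psi_i^*\psi_j=r_{ij}+iy_{ij}$. Equation (1) gives

$$
\begin{aligned}
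\dot y_{12}&=h(n_2-n_1)-2d\,r_{12}-v\,r_{13},\\
\dot y_{13}&=h\,r_{23}-v\,r_{12}-(d+\delta)r_{13}-\tfrac\Gamma2y_{13}-h'r_{14},\\
\dot y_{23}&=v(n_3-n_2)+h\,r_{13}+(d-\delta)r_{23}-\tfrac\Gamma2y_{23}-h'r_{24}.
\end{aligned} \tag{3}
$$

For $1\le k\le2I$, define a Hermitian operator $Y$ by

$$
\langle Y\rangle=\frac{y_{12}}h-\frac{2d\,y_{13}}{hv}+\frac{2y_{23}}v,\qquad \|Y\|=\frac{\sqrt{v^2+W^2}}{2|h|v}. \tag{4}
$$

The norm is that of an imaginary antisymmetric $3\times3$ matrix. Combining Eqs. (3), we find

$$
\begin{aligned}
\frac{\mathrm d\langle Y\rangle}{\mathrm dt}={}&2n_3-n_1-n_2+\frac{u\,r_{13}+\Gamma d\,y_{13}+2dh'r_{14}}{hv}\\
&-\frac{2\delta\,r_{23}+\Gamma y_{23}+2h'r_{24}}{v},
\end{aligned} \tag{5}
$$

where $u=2d\delta+W^2/2-v^2$. By the Cauchy–Schwarz inequality, the two fractions together are at most $M\sqrt{(n_1+n_2)(n_3+n_4)}$ in modulus, with

$$
M^2=\frac{u^2+4h^2\delta^2+W^2(\Gamma^2/4+h'^2)}{h^2v^2}. \tag{6}
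$$

Since $Y$ is bounded, Eq. (5) prevents an atom from staying in the ground states for long unless $M$ is large. For $|h|\ll W$, the condition $u=0$ says that the light shift of $|2\rangle$ brings it into resonance with $|1\rangle$.

## IV. Optimal pump intensity

For $k=1$, which includes our example, $|4\rangle$ is absent and $h'=0$. Consider the matched pump

$$
\delta=0,\qquad \Omega=\sqrt2\,W. \tag{7}
$$

Its frequency lies midway between the two ground-state resonances, and $u=0$. For $\Gamma=0$, Eq. (5) then shows that every eigenstate of $H$ is exactly one third excited, however weak the hyperfine mixing is. One decay in three leads to $|0\rangle$, which suggests a pumping rate $\Gamma/9$.

We now prove that, at any field and for any initial state in the block,

$$
S(t)\le\frac{9+\zeta}{9-\zeta}\exp\!\Big(-\frac{\Gamma t}{9+\zeta}\Big),\qquad \zeta=\frac{\sqrt3}{2}\frac{\Gamma}{|h|}+\frac{\Gamma^2}{h^2}, \tag{8}
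$$

provided $\zeta<9$. Since $h=A\sqrt{I/2}$, the bound does not contain $B$.

We first solve the problem for arbitrary $\delta$ and $v>0$. Let $\Lambda$ be the real symmetric matrix with

$$
\begin{aligned}
\Lambda_{22}&=2+\frac{W^2+4\delta^2+\Gamma^2}{2v^2}, &\Lambda_{11}&=6+M^2-\Lambda_{22}, &\Lambda_{33}&=3,\\
\Lambda_{12}&=-\frac{(d+\delta)u+2h^2\delta+\Gamma^2d/2}{hv^2}, &\Lambda_{13}&=\frac u{hv}, &\Lambda_{23}&=-\frac{2\delta}v.
\end{aligned} \tag{9}
$$

The antisymmetric matrix $C=[H,\Lambda]$ has the elements

$$
\begin{aligned}
C_{12}&=-2d\Lambda_{12}+h(\Lambda_{22}-\Lambda_{11})-v\Lambda_{13}=0,\\
C_{13}&=-(d+\delta)\Lambda_{13}+h\Lambda_{23}-v\Lambda_{12}=\Gamma^2d/(2hv),\\
C_{23}&=(d-\delta)\Lambda_{23}+h\Lambda_{13}+v(\Lambda_{33}-\Lambda_{22})=-\Gamma^2/(2v).
\end{aligned}
$$

Between jumps,

$$
\frac{\mathrm d\langle\Lambda\rangle}{\mathrm dt}=-2\sum_{i<j}C_{ij}y_{ij}-\Gamma\,(3n_3+\Lambda_{13}r_{13}+\Lambda_{23}r_{23}).
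$$

Dividing by $\Gamma$ and adding Eq. (5) cancels all cross terms and leaves $-(n_1+n_2+n_3)$. Now set

$$
\mathcal T=Y+\frac{\Lambda+2\Lambda_{22}\mathbb 1}{\Gamma}. \tag{10}
$$

Let $\rho$ be the density matrix of the block, so that $S=\mathrm{tr}\,\rho$. The evolution under $H_{\rm eff}$ changes $\mathrm{tr}\,\mathcal T\rho$ at the rate $-S-2\Lambda_{22}\rho_{33}$. Decays back to $|2\rangle$ add $\frac23\Gamma\rho_{33}\mathcal T_{22}=2\Lambda_{22}\rho_{33}$. Hence

$$
\frac{\mathrm d}{\mathrm dt}\,\mathrm{tr}\,\mathcal T\rho=-S. \tag{11}
$$

So $S$ is integrable and, being monotone, tends to zero. The mean pumping time $\tau=\int_0^\infty S\,\mathrm dt$ is exactly $\mathrm{tr}\,\mathcal T\rho(0)$.

For the matched pump, $\Lambda-3$ is positive semidefinite with trace $\Gamma^2/2h^2$. In addition, $\Lambda_{22}-3=\Gamma^2/W^2\le\Gamma^2/4h^2$ and $\|Y\|=\sqrt3/(2|h|)$. Thus $9-\zeta\le\Gamma\mathcal T\le9+\zeta$. By the upper bound and Eq. (11), $\mathrm{tr}\,\mathcal T\rho$ decays at least at the rate $\Gamma/(9+\zeta)$. The lower bound then gives Eq. (8). Since the initial state is arbitrary, the way the pump is switched on does not matter.

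In our example, $A/2\pi=230.86$ MHz and $A'/2\pi=27.8$ MHz [11], so that $(d,h,W)/2\pi=(655.3,\,199.9,\,1370.2)$ MHz and $\zeta=0.027$. Therefore

$$
S(t)\le1.01\,e^{-t/(0.242\,\mu\mathrm s)},\qquad S(2.5\,\mu\mathrm s)<4\times10^{-5}. \tag{12}
$$

The matched pump is close to the best possible. Averaged over the two ground states, Eq. (10) gives

$$
\Gamma\bar\tau=7+\frac{M^2}2+\frac{W^2+4\delta^2+\Gamma^2}{v^2}. \tag{13}
$$

No constant intensity and frequency can bring this below 7. Equation (13) also shows that the high intensity is necessary for a single D1 frequency, because at fixed $\Omega$ the time grows at least as $W^2$.

The tolerances are wide. For the initial state $\sqrt p\,|1\rangle-\sqrt{1-p}\,|2\rangle$ of our example, with $p=0.978$, Eq. (10) gives the following values.

| Intensity relative to Eq. (7) | 1 | 0.8 | 1.2 | 1 | 1/8 |
|---|---|---|---|---|---|
| $\delta/2\pi$ (MHz) | 0 | 0 | 0 | −200 | −627 |
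| $\Gamma\tau$ | 9.0 | 10.6 | 9.4 | 10.8 | 36 |

Impure pump polarization sets a floor $S_\infty$, which we estimate to first order in the intensity fractions $\eta_\pi$ and $\eta_+$ of $\pi$ and $\sigma^+$ light. A perturbation $V$ admixes $\chi=(E_0-H_{\rm eff})^{-1}V|0\rangle$ to the stretched state, whose energy on the scale of Eq. (1) is $E_0=-2\pi\times540$ MHz. The floor is $\|\chi\|^2$ plus the rate of decay from $\chi$ into $|2\rangle$, multiplied by the return time $\mathcal T_{22}$.

For $\pi$ light, $V|0\rangle=v\sqrt{\eta_\pi/2}\,|3\rangle$, and the floor is $\|\chi\|^2+2\Lambda_{22}|\chi_3|^2$. The $\sigma^+$ light couples $|0\rangle$ to $|\tfrac12,-I\rangle_{\rm P}$. Neglecting the small hyperfine mixing of that state, it adds $(1+\Lambda_{22})\eta_+v^2/(\delta+Z'-A'I-E_0)^2$. At the matched intensity this yields

$$
S_\infty\approx\begin{cases}840\,\eta_\pi+3.7\,\eta_+, & \delta=0,\\ 57\,\eta_\pi+5.8\,\eta_+, & \delta=-2\pi\times200\ \mathrm{MHz}.\end{cases}
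$$

The large first coefficient comes from a dressed state near $E_0$, so the detuned setting is preferable in practice. There, a misalignment of 10 mrad ($\eta_\pi=5\times10^{-5}$) and $\eta_+=5\times10^{-4}$ give 0.6%. This deficit does not grow with the probe duration.

## V. Calibration

After the pump, the probe sees two-level atoms. Up to the unpumped fraction $S$, the column density $n_c$ obeys the saturated Beer–Lambert law [12] with the bare atomic constants,

$$
b\equiv\sigma_0n_c=\ln\frac{s_i}{s_f}+s_i-s_f. \tag{14}
$$

Here $s_i$ and $s_f$ are the incident and transmitted intensities in units of $I_{\rm sat}$. There is no intensity ratio to control and no pumping transient during the exposure.

To compare noise levels we assume Poissonian counts, a noiseless reference image, and optical transitions that follow the probe intensity adiabatically. Let $\Phi$ be the count rate of a pixel at $I_{\rm sat}$, and let $T$ be the probe duration. The variance of an unbiased estimate of $b$ is at least $1/\mathcal F$, and approaches this value at large counts. The Fisher information $\mathcal F$ is

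$$
\mathcal F=\Phi\int_0^T\sum_{\rm frequencies}\frac{(\partial_bs_f)^2}{s_f}\,\mathrm dt. \tag{15}
$$

Equation (14) gives the two-level result (see also Ref. [13])

$$
\mathcal F=\Phi T\,\frac{s_f}{(1+s_f)^2}. \tag{16}
$$

Its maximum $\Phi T/4$ is reached at any given $b$ by choosing $s_i$ such that $s_f=1$. Incomplete pumping multiplies it by $(1-S)^2$.

For the four-level scheme we adopt the description of Ref. [1] as two two-level systems coupled by spontaneous decay. We grant it perfect closure, full line strengths, arbitrary pulse shapes, and a detector that resolves time and frequency. Even then, at any optical depth,

$$
\mathcal F_4\le\frac\Phi8\Big(T+\frac1\kappa\Big),\qquad \kappa=\frac{(1-p)\Gamma_{\rm D2}}2. \tag{17}
$$

To prove this, let $s_\pm(t)$ be the transmitted intensities. Let $P(t)$ be the population of the $\sigma^-$ subsystem in the last layer of the cloud. Increasing $b$ amounts to adding a layer at the back, which does not affect the layers in front. Hence

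$$
x_-\equiv-\partial_bs_-=\frac{Ps_-}{1+s_-},\qquad x_+\equiv-\partial_bs_+=\frac{(1-P)s_+}{1+s_+}.
$$

The excited populations in this layer are $x_\pm/2$, so $\dot P=-\kappa(x_--x_+)$. The integrand of Eq. (15) is

$$
\begin{aligned}
x_-(P-x_-)+x_+(1-P-x_+)&=\sum_\pm\Big(\frac{x_\pm}2-x_\pm^2\Big)+\big(P-\tfrac12\big)(x_--x_+)\\
&\le\frac18-\frac1{2\kappa}\frac{\mathrm d}{\mathrm dt}\big(P-\tfrac12\big)^2 .
\end{aligned}
$$

Integration with $(P-\frac12)^2\le\frac14$ gives Eq. (17). In the stationary state the term $1/\kappa$ is absent.

The closed cycle therefore has at most half the variance of the stationary four-level scheme. Against arbitrary four-level pulses, the variance is lower by a factor of at least $2T/(T+1/\kappa)$. In our example $1/\kappa=2.4$ µs, and the factor is 1.6 for $T=10$ µs. It is still 1.2 if the 2.5 µs pump is deducted from our exposure.

## VI. General perspectives

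One pump setting serves all ground states at once. Assume

$$
I\ge1,\qquad 0\le\alpha\equiv A'/A\le1/5,\qquad \Gamma\le|A|/10,
$$

which holds for the naturally occurring alkali isotopes [11]. Choose

$$
\omega=\omega_*,\qquad \Omega^2=2\,(Z^2+A^2f^2). \tag{18}
$$

Then, at any field and for any initial state with $K\le k$,

$$
\tau\le k\,t_0,\qquad S(t)\le\Big(\frac{e\,t}{k\,t_0}\Big)^ke^{-t/t_0}\quad(t\ge kt_0),\qquad t_0=\frac{3(4I+3)}\Gamma. \tag{19}
$$

For $^{39}$K, $t_0=0.72$ µs. The proof has three steps.

*Size of $M$.* Consider a block with $1\le K\le2I$. It has $|m|\le I-\frac12$ and $f^2-m^2\ge2I$, so $h^2\ge A^2/2$. Also

$$
\frac{h'^2}{h^2}=\alpha^2\,\frac{(K-1)(2f-K+1)}{K(2f-K)}\le2\alpha^2 .
$$

Equation (18) gives $W^2\le4v^2$, $4\delta^2\le2\alpha^2v^2$ and $u=Am(Z-\alpha d)$. By the Cauchy–Schwarz inequality,

$$
(Z-\alpha d)^2\le\Big[\big(1-\tfrac\alpha2\big)^2+\tfrac{\alpha^2}4\Big](Z^2+A^2m^2)\le2v^2 .
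$$

Hence $u^2/(hv)^2\le8m^2/(f^2-m^2)\le(2I-1)^2/I\le4I-3$. Inserting these bounds into Eqs. (6) and (4) yields

$$
M^2\le4I-3+10\alpha^2+0.02\le4I-2.58,\qquad 2\Gamma\|Y\|\le0.32 .
$$

*Waiting time for one photon.* Start from any normalized state of the block and let $G(t)=\int_0^t(n_1+n_2)\,\mathrm dt'$. The decay of the norm implies $\int_0^\infty(n_3+n_4)\,\mathrm dt\le1/\Gamma$. Integrating Eq. (5) gives

$$
G\le\langle Y\rangle_0-\langle Y\rangle_t+\frac2\Gamma+M\sqrt{G/\Gamma}.
$$

The last term is at most $G/2+M^2/2\Gamma$. So $G$ is bounded, $\psi\to0$, and $\langle Y\rangle_t\to0$. The mean waiting time therefore satisfies

$$
\int_0^\infty\|\psi\|^2\,\mathrm dt\le\frac{5+M^2+2\Gamma\|Y\|}\Gamma\le\frac{4I+3}\Gamma\equiv w. \tag{20}
$$

In the remaining block $K=2I+1$, the state $|1\rangle$ is absent, and we use $y_{23}/v$ in place of $\langle Y\rangle$. By Eq. (3), the role of $M^2$ is played by $[(d-\delta)^2+\Gamma^2/4+h'^2]/v^2$. This is below 1.3, since $d-\delta=[Z+(1+\alpha)Af]/2$. The same steps bound the waiting time by $(3+1.3+\Gamma/v)/\Gamma<w$.

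*Sequence of photons.* Let $R(t)=\int_t^\infty\|\psi\|^2\,\mathrm dt'$. Applying Eq. (20) to the state at time $t$ gives $R\le-w\dot R$, so $R(t)\le we^{-t/w}$. For $0<\xi<1/(3w)$, the waiting time $\theta$ then obeys

$$
\mathbb E\,e^{\xi\theta}=1+\xi R(0)+\xi^2\!\int_0^\infty e^{\xi t}R\,\mathrm dt\le\frac1{1-\xi w}.
$$

Put $z=1/(1-3\xi w)$. Whatever the value of $\theta$, the jump lowers $K$ with probability at least 1/3. It thus multiplies $z^K$ on average by at most $\frac23+\frac1{3z}=1-\xi w$. So the mean of $e^{\xi t}z^K$ does not increase from one jump to the next.

The atom reaches $K=0$ after finitely many jumps with probability one. By Fatou's lemma, its arrival time $t_a$ satisfies

$$
\mathbb E\,e^{\xi t_a}\le(1-\xi t_0)^{-k},\qquad t_0=3w.
$$

The limit $\xi\to0$ gives $\tau\le kt_0$. Markov's inequality with $\xi=1/t_0-k/t$ gives the bound on $S$. This completes the proof of Eq. (19).

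The sign of $B$ was arbitrary, so the same results hold for $\sigma^+$ light and the opposite stretched state. The sharper bound (8) therefore covers all states with $|m_F|=I-\frac12$. These include the lowest states of Na, $^{39}$K, $^{41}$K, Rb and Cs. They also include the $^{85}$Rb state of Ref. [6], for which the ideal efficiency tends to one with a time constant of 0.25 µs.

The scheme has three limitations within the model:

- The matched intensity grows as $W^2$. It is about 2 kW/cm² for $^{85}$Rb at 161 G and 26 kW/cm² for Cs at 550 G, where several weak repumpers may be more convenient.
- The pump collects all spin states, so the image shows their total density.
- For lithium at typical Feshbach fields, the fine structure is too small for Eq. (1) to be accurate. Closure still holds there, but we have not established the pumping times.

## Data availability

No experimental or simulated data were produced. All numbers are quoted from the references or follow from the formulas above.
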